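\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,bm}
\numberwithin{equation}{section}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\dd}{{\rm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\ab}{\bar\alpha_s}
\newcommand{\ep}{\epsilon}
\newcommand{\Nb}{\bar N}
\newcommand{\bk}{\bm{k}}
\newcommand{\bq}{\bm{q}}
\newcommand{\bp}{\bm{p}}
\newcommand{\bl}{\bm{\ell}}
\newcommand{\bx}{\bm{x}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bz}{\bm{z}}
\newcommand{\bw}{\bm{w}}
\newcommand{\br}{\bm{r}}
\newcommand{\bK}{\bm{K}}

\title{CGC factorization for forward particle production near the kinematic limit at next-to-leading logarithmic accuracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The next-to-leading order (NLO) formula of Iancu, Mueller and Triantafyllopoulos for forward particle production in proton-nucleus collisions imposes longitudinal momentum conservation on one gluon emission. Close to the kinematic limit this constraint acts on all emissions and generates large threshold logarithms. We resum them at next-to-leading logarithmic accuracy, for quarks and gluons, with multiple scattering included to all orders. For a homogeneous target and a large number of colors the result has a closed form. It is the leading-order spectrum at a reduced rapidity, multiplied by the exponential of a gluon Regge trajectory modified by the dense target. We obtain this trajectory at two loops as an explicit functional of the solution to the Balitsky-Kovchegov equation. For quark production we then give a single formula, free of rapidity subtractions, which is correct at NLO for all momentum fractions and contains the resummation. Its threshold-enhanced part is non-negative for a positive dipole gluon distribution and a decreasing quark distribution.
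\end{abstract}

\section{Introduction}

We are interested in hadrons produced at forward rapidity in proton-nucleus ($pA$) collisions, with transverse momenta comparable to the nuclear saturation momentum $Q_s$. Such a hadron comes from a fast parton of the proton which has scattered many times off the small-$x$ gluons of the nucleus. The process is described by the hybrid factorization \cite{DHJ}. The proton and the fragmentation are treated in collinear factorization, and the nucleus as a Color Glass Condensate (CGC), whose energy dependence follows from the Balitsky-Kovchegov (BK) equation \cite{Bal,Kov}.

The NLO impact factor was computed by Chirilli, Xiao and Yuan \cite{CXY}, and the resulting cross-section was found to turn negative \cite{SXZ}. Iancu, Mueller and Triantafyllopoulos (IMT) \cite{IMT} reorganized the calculation so as to avoid subtracting the high-energy evolution from the impact factor. In their formula the most energetic gluon has exact kinematics, while all the softer ones are included in the BK evolution. This scheme is the basis of the numerical studies \cite{DLZ,Duc,MT}.

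Going forward in rapidity probes a denser nucleus, but it also brings the Feynman variable $x_F$ of the hadron closer to one. The unobserved partons can then carry only a fraction $1/N\sim1-x_F$ of the longitudinal momentum. Real emission is forbidden over a rapidity interval $\ln N$, whereas virtual emission is not. When $\alpha_s\ln N\sim1$ this interval contains many gluons, and imposing the constraint on one of them is not enough.

These threshold logarithms have been studied before. Refs.~\cite{XY,SWWX} resum collinear and Sudakov logarithms with the help of an auxiliary transverse scale. Related reorganizations use transverse momentum dependent distributions \cite{AAKL} or parton showers \cite{shower}. The closest work is by Liu, Kang and Liu \cite{LKL}. They factorized the cross-section near threshold, identified the soft rapidity scale, and wrote the leading logarithms (LL) as an exponential of color operators. In applications they replaced this operator by a numerically optimized choice of rapidity scale. To our knowledge, for a dense target the evolution has not been solved, and the next-to-leading logarithms (NLL) are not known. There are two obstacles. The evolution is non-linear. Moreover, it acts on Wilson lines with open color indices, whose two-loop kernel was given in four dimensions, where it is infrared divergent \cite{BC13}.

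We shall borrow several ideas. The amplitude and its conjugate evolve independently across a rapidity gap \cite{KL,HWS,KLW}. The linearized evolution of a Wilson line gives the gluon Regge trajectory \cite{CH,CGV}. Organizing a cross-section around the hardest real emission is familiar from parton showers \cite{Nason}, and was used for energy loss in the CGC in \cite{LM}. A Sudakov suppression of forward $pA$ spectra was advocated in \cite{Kop}.

Our results hold at large $N_c$, within the usual CGC framework, whose assumptions are listed in Sect.~\ref{sec:dip}. They are the following.

\texttt{(i)} The threshold logarithms exponentiate in transverse momentum space, to all orders in $Q_s/k_\perp$. Eqs.~\eqref{Cq} and \eqref{Cg} give the quark and gluon spectra at NLL. The only evolution equation that one has to solve is the ordinary BK equation.

\texttt{(ii)} The exponent is a Regge trajectory in the presence of the target, given at two loops in Eq.~\eqref{omega}. Its infrared-sensitive part is fixed by the vacuum trajectory, so no new calculation in $d$ dimensions is needed.

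\texttt{(iii)} Eq.~\eqref{master} extends the IMT formula for quark production. It has the same NLO accuracy and no rapidity subtraction, and it is also NLL accurate. The IMT formula misses leading logarithms from order $\alpha_s^2\ln^2N$ onwards.

\texttt{(iv)} The part of this formula which dominates near threshold is an average of positive quantities, Eq.~\eqref{positive}.

Sect.~\ref{sec:FO} describes the kinematics and puts the one-loop calculation in the form that we need. Sect.~\ref{sec:NLL} derives the resummation, and Sect.~\ref{sec:conc} concludes. Appendix~\ref{app:two} deals with the two-parton kernels and Appendix~\ref{app:checks} contains three independent checks.

\section{The fixed-order calculation}
\label{sec:FO}

\subsection{General picture and kinematics}

The proton moves to the right. A parton $a=q,g$ is produced with transverse momentum $\bk$, rapidity $\eta$, and a fraction $x_p$ of the plus momentum of the proton. Its multiplicity is
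\beq\label{yield}
\frac{\dd N_a}{\dd^2\bk\,\dd\eta}=\int_{x_p}^1\dd\xi\;\frac{x_p}{\xi}f_a\Big(\frac{x_p}{\xi},\mu\Big)\,C_a(\xi,\bk)\,,
\eeq
where $f_a$ is the $\overline{\rm MS}$ parton distribution. The fraction $x=1-\xi$ of the incoming momentum goes into unobserved radiation. We define
\beq
C_a(N,\bk)=\int_0^1\dd\xi\,\xi^{N-1}C_a(\xi,\bk)\,,\qquad \Nb=N\e^{\gamma_E}.
\eeq
The hadron spectrum follows by convolution with the fragmentation function $D_a(z,\mu)$. For $x_F\to1$, both $z$ and $\xi$ are $1-\mathcal O(1/N)$ with $N\sim1/(1-x_F)$. Then $\bk$ can be identified with the momentum of the hadron, and the moments of the spectrum are products of those of $f_a$, $D_a$ and $C_a$. The channels in which the parton changes species have no $1/(1-\xi)$ singularity. Their coefficients are suppressed by $1/N$ and can be added at fixed order from \cite{CXY}.

Since the constraint acts on plus momenta, we use the projectile rapidity $y=\ln(p^+/\Lambda^+)$. Here $\Lambda^+$ is the scale at which the initial condition for the target is given. The produced parton has $y=Y$, and we set
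\beq
Y_N\equiv Y-\ln\Nb\,.
\eeq
With $\ab=\alpha_s(\mu)N_c/\pi\ll1$, we consider $\ab Y\sim1$, $\ab\ln N\sim1$ and $k_\perp\sim Q_s\sim\mu$. We neglect powers of $1/N$ and of $\e^{-Y_N}$. In this regime there is one logarithm per loop. Hence LL means all the terms $(\ab\ln N)^n$, and NLL adds all the terms $\ab(\ab\ln N)^n$, at fixed $\ab Y$. The ratio $n_f/N_c$ is kept fixed as $N_c\to\infty$, and we use
\beq
\bar b=\frac{11}{12}-\frac{n_f}{6N_c}\,,\qquad \kappa=\frac{67}{36}-\frac{\pi^2}{12}-\frac{5n_f}{18N_c}\,.
\eeq

\subsection{Dipole picture}
\label{sec:dip}

Let $V_{\bx}$ be a fundamental Wilson line in the direct amplitude (DA) and $\bar V_{\bx}$ its counterpart in the complex conjugate amplitude (CCA). The dipole operator is $\mathcal D_{\bx\bz}={\rm tr}\,V_{\bx}V^\dagger_{\bz}/N_c$. Its average at rapidity $y$ is $S(\bx-\bz;y)$, and
\beq
F(\bk;y)=\int\frac{\dd^2\br}{(2\pi)^2}\,\e^{-i\bk\cdot\br}S(\br;y)\,,\qquad\int_{\bk}F(\bk;y)=1\,,
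\eeq
where $\int_{\bk}\equiv\int\dd^2\bk$. We rely on the following standard ingredients.

\texttt{(A)} \emph{Hybrid and rapidity factorization} \cite{DHJ,Bal,BC08}. The fields below a cutoff in $p^+$ act on the faster ones as a shockwave, through Wilson lines. The cutoff dependence is generated by a boost-invariant kernel. Collinear poles are absorbed in $f_a$ and $D_a$; we shall verify that this works at NLL.

\texttt{(B)} \emph{Inclusive evolution.} When real emission is unconstrained, $\langle{\rm tr}\,V_{\bx}\bar V^\dagger_{\bz}\rangle/N_c$ evolves like $S$. This has been established through NLO \cite{KT,MM}, which is all that we need. Thus $S$ solves the NLO BK equation with a sharp cutoff on $p^+$ \cite{BC08}. Any collinear improvement \cite{Beuf,IMMST} which agrees with this equation through two loops can be used.

\texttt{(C)} \emph{A large, dense target.} Averages of products of traces factorize. The function $S$ is homogeneous, isotropic and Lipschitz, and it decays rapidly at large distances.

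At leading order, $C_q(N,\bk)=F(\bk;Y)$ and $C_g(N,\bk)=\int_{\bq}F(\bq;Y)F(\bk-\bq;Y)$. The second expression reflects the two color lines of the gluon, which receive the momenta $\bq$ and $\bk-\bq$.

At one loop we shall need the following functionals of $F$, where $\bK(\bp)=\bp/\bp^2$:
\begin{gather}
L(\bk)=\int_{\bl}F(\bl)\ln\frac{(\bk-\bl)^2}{\mu^2}\,,\qquad
\bm W(\bk)=\int_{\bl}F(\bl)\,\bK(\bk-\bl)\,,\nonumber\\
T(\bk)=\frac1\pi\int_{\bl}\frac{F(\bl)-F(\bk)\,\theta\big(\mu^2-(\bk-\bl)^2\big)}{(\bk-\bl)^2}\,.
\end{gather}

\subsection{Revisiting the one-loop impact factors}
\label{sec:one}

We rewrite the result of \cite{CXY} at large $N_c$ in $d=4-2\ep$ dimensions. The $\mathcal O(\ep)$ parts of the splitting functions are kept, since they contribute to the $\overline{\rm MS}$ constants.

\paragraph{Virtual terms.} A parton splits into two, with fractions $\xi$ and $1-\xi$ and relative momentum $\bm P$, and the pair recombines after the shockwave. Suppose the first daughter receives the momentum $\bm a$ and the second $\bk-\bm a$. Then $\bm P$ is shifted by $\bm\delta=\bm a-\xi\bk$. This graph is proportional to $\bK(\bm P)\cdot\bK(\bm P+\bm\delta)$, and the self-energies complete it to a square. The relative correction to the cross-section is
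\beq\label{virt}
-\frac{\alpha_s}{\pi}\int\dd\xi\,\hat P(\xi)\,\big\langle\mathcal B(\bm a-\xi\bk)\big\rangle\,,\qquad
\mathcal B(\bm\delta)=\frac1{2\pi}\int_{\bm P}\big[\bK(\bm P)-\bK(\bm P+\bm\delta)\big]^2=-\frac{r_\Gamma}{\ep}\Big(\frac{\bm\delta^2}{\mu^2}\Big)^{-\ep},
\eeq
with $r_\Gamma=1-\zeta_2\ep^2/2+\dots$. The brackets denote the average, with weight $F(\bl)$, over the momentum $\bl$ given to the closed dipole formed between the daughters. The three splittings are
\begin{align}
q\to qg:&\quad \hat P=\frac{N_c}{2}\Big[\frac{1+\xi^2}{1-\xi}-\ep(1-\xi)\Big], &&\bm a=\bl\,,\nonumber\\
g\to gg:&\quad \hat P=N_c\,p(\xi)\,,\quad p(\xi)=\frac1\xi+\frac1{1-\xi}-2+\xi(1-\xi)\,, &&\bm a=\bq+\bl\,,\nonumber\\
g\to q\bar q:&\quad \hat P=\frac{n_f}{2}\Big[1-\frac{2\xi(1-\xi)}{1-\ep}\Big], &&\bm a=\bq\,.
\end{align}
We require the fraction of each virtual gluon to exceed $x_c\ll1$. For an incoming quark and an incoming gluon respectively, Eq.~\eqref{virt} becomes
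\begin{align}
&\ab\Big[\Big(\frac1\ep-L(\bk)\Big)\ln\frac1{x_c}-\frac{3}{4\ep}+h_q(\bk)\Big],\label{vq}\\
&\ab\Big[\Big(\frac2\ep-L(\bq)-L(\bk-\bq)\Big)\ln\frac1{x_c}-\frac{2\bar b}{\ep}+h_g(\bk,\bq)\Big],\label{vg}
\end{align}
where
\begin{align}
h_q(\bk)&=\frac34L(\bk)-\frac14-\frac12\int_0^1\dd\xi\,\frac{1+\xi^2}{1-\xi}\,\big[L(\xi\bk)-L(\bk)\big],\label{hq}\\
h_g(\bk,\bq)&=-\int_0^1\dd\xi\,\Big[p(\xi)L(\bq-\xi\bk)-\frac{L(\bq)}{\xi}-\frac{L(\bk-\bq)}{1-\xi}\Big]\nonumber\\
&\quad-\frac{n_f}{2N_c}\int_0^1\dd\xi\,\big[1-2\xi(1-\xi)\big]\ln\frac{(\bq-\xi\bk)^2}{\mu^2}-\frac{n_f}{6N_c}\,.\label{hg}
\end{align}
The logarithms of $x_c$ belong to the evolution. The other terms are the virtual impact factors that go with Wilson lines cut off at $y=Y$.

\paragraph{Real terms.} We need them explicitly only for the quark. Put $\bm A=\bK(\bk-\bq)$, $\bm B=\bK(\bk-\xi\bq)$ and $\bm C=\bK(\bk-\bl)$. For $C_F=N_c/2$, the two color structures of \cite{CXY} add up to $(\bm A-\bm B)^2+2\bm B\cdot(\bm A-\bm C)$, integrated with $F(\bq)F(\bl)$. Under this integral $\bm A^2$ can be replaced by $\bm C^2$, which gives
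\beq
C_q^{\rm real}(\xi,\bk)=\frac{\ab}{4\pi}\Big[\frac{1+\xi^2}{1-\xi}-\ep(1-\xi)\Big]\int_{\bq,\bl}F(\bq)F(\bl)\big[\bK(\bk-\xi\bq)-\bK(\bk-\bl)\big]^2.
\eeq
The two squares are evaluated with $\int_{\bl}F(\bl)\bK^2(\bk-\bl)=\pi[-F(\bk)/\ep+T(\bk)]$. The counterterm for $f_q$ is proportional to $F(\bk)/\ep$, and that for $D_q$ to $\xi^{-2+2\ep}F(\bk/\xi)/\ep$. After adding them, the real term is $\ab\,g(\xi,\bk)/(1-\xi)$, with
\begin{align}\label{g}
g(\xi,\bk)&=\frac{1+\xi^2}{4}\Big[T(\bk)+\frac{T(\bk/\xi)+F(\bk/\xi)\ln\xi^2}{\xi^2}-\frac{2}{\pi\xi}\bm W(\bk)\cdot\bm W(\bk/\xi)\Big]\nonumber\\
&\quad+\frac{(1-\xi)^2}{4}\Big[F(\bk)+\frac{F(\bk/\xi)}{\xi^2}\Big].
\end{align}
This function is smooth at $\xi=1$. The soft limits of the real and virtual terms combine into the leading-order BK equation,
\beq\label{BK}
\partial_yF(\bk)=\ab\big[g(1,\bk)-L(\bk)F(\bk)\big].
\eeq
Define $w(x)=\frac{x_p}{1-x}f_q\big(\frac{x_p}{1-x}\big)$, which vanishes for $x\ge1-x_p$. The NLO quark multiplicity is then
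\beq\label{NLO}
\frac{\dd N_q}{\dd^2\bk\,\dd\eta}=w(0)F(\bk;Y)\big[1+\ab h_q\big]+\ab\int_0^1\frac{\dd x}{x}\big[w(x)g(1-x,\bk)-w(0)g(1,\bk)\big]+\mathcal O(\ab^2).
\eeq
For $w=(1-x)^{N-1}$ the last integral behaves like $-g(1,\bk)\ln\Nb$. This is the first term of the series that we now resum.

\section{Next-to-leading logarithms}
\label{sec:NLL}

\subsection{CGC factorization near threshold}
\label{sec:fact}

Our main result is that, at NLL accuracy and large $N_c$,
\begin{align}
C_q(N,\bk)&=F(\bk;Y_N)\,\exp\Big\{\ab h_q(\bk;Y)+2\int_{Y_N}^Y\dd y\,\omega(\bk;y)\Big\},\label{Cq}\\
C_g(N,\bk)&=\int_{\bq}F(\bq;Y_N)F(\bk-\bq;Y_N)\nonumber\\
&\qquad\times\exp\Big\{\ab h_g(\bk,\bq;Y)+2\int_{Y_N}^Y\dd y\,\big[\omega(\bq;y)+\omega(\bk-\bq;y)\big]\Big\}.\label{Cg}
\end{align}
A rapidity argument means that the functional is evaluated on the BK solution at that rapidity. The trajectory is $\omega=-\ab L/2+\mathcal O(\ab^2)$, and its two-loop expression is Eq.~\eqref{omega}. The derivation occupies this subsection and the next two. We work in $d$ dimensions and remove the collinear poles at the end.

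The unobserved partons have fractions $x_i>0$ with $\sum_ix_i=1-\xi$. The factor $\xi^{N-1}$ restricts this sum to be $\mathcal O(1/N)$. Up to power corrections it therefore equals $\prod_i\e^{-Nx_i}$. The measurement thus attaches a weight $\e^{-Nx}$ to every unobserved parton which crosses the cut.

Consider first the modes with $x\sim1$. They cannot be real. Integrating them out gives an elastic amplitude $\mathcal M(\bk)$ in the DA and a similar one, $\bar{\mathcal M}(\bk)$, in the CCA. These are operators built with Wilson lines cut off at $Y$. At tree level $\mathcal M$ is the Fourier transform of a single Wilson line, and its one-loop correction was computed in Sect.~\ref{sec:one}.

We now lower the cutoff from $Y$ to $0$. The graphs which generate one step of this evolution are of two kinds. In the first kind, none of the partons being integrated out crosses the cut. These graphs lie entirely in the DA or entirely in the CCA, and they do not feel the measurement. They give $H+\bar H$, where $H$ generates the Balitsky hierarchy for operators built with $V$, and $\bar H$ does the same for $\bar V$. The graphs of the second kind contain real partons and carry the weight. They give an operator $R_N(y)$, which reduces to the inclusive operator $R$ if the weight is removed.

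At one loop, $R^{(1)}_N(y)=\e^{-Nx}R^{(1)}$ with $x=\e^{y-Y}$. At two loops the iteration of the one-loop kernel has been subtracted, so the remaining partons have comparable plus momenta. Hence $R_N^{(2)}(y)$ tends to $R^{(2)}$ for $Nx\ll1$ and to zero for $Nx\gg1$, with power corrections in $Nx$ or its inverse. We can therefore write
\beq
R_N(y)=\theta(Y_N-y)\,R+\delta R(y)\,,
\eeq
where $\delta R$ decreases exponentially with $|y-Y_N|$.

We expand the rapidity-ordered evolution operator in powers of $\delta R$. Each insertion is confined to $|y-Y_N|\sim1$, so it produces no logarithm. Two insertions of $\delta R^{(1)}$, or one of $\delta R^{(2)}$, are of relative order $\ab^2$. For a single insertion of $\delta R^{(1)}$, we expand the evolution operators on both sides around $y=Y_N$. Each power of $y-Y_N$ brings a further $\ab$, so only the first term matters at NLL. That term is $R^{(1)}$ multiplied by
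\beq
\int_0^\infty\frac{\dd x}{x}\Big[\e^{-Nx}-\theta\big(1/\Nb-x\big)\Big]=0\,.
\eeq
Thus, at NLL, the measurement is equivalent to a sharp veto on real emission above $Y_N$. Below $Y_N$ the evolution is inclusive. We arrive at
\beq\label{fact}
C_a^{\rm bare}(N,\bk)=\Big\langle\big(\e^{H\ln\Nb}\mathcal M\big)\big(\e^{\bar H\ln\Nb}\bar{\mathcal M}\big)^\dagger\Big\rangle_{Y_N}.
\eeq
The brackets denote the inclusive target average at $Y_N$, together with the color and spin averages and the leading-order normalization. The kernel $H$ is needed at two loops and $\mathcal M$ at one loop. At LL, Eq.~\eqref{fact} is a rapidity-ordered form of the factorization in \cite{LKL}.

\subsection{Solving the evolution at large $N_c$}
\label{sec:solve}

Two properties of the large-$N_c$ limit allow us to evaluate Eq.~\eqref{fact}.

First, $H$ maps an open line into one open line multiplied by closed dipoles. When a gluon crosses the shockwave at $\bu$, with adjoint Wilson line $U_{\bu}$, the Fierz identity gives
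\beq
t^aV_{\bx}t^b\,U^{ab}_{\bu}=\frac{N_c}{2}\Big[\mathcal D_{\bx\bu}V_{\bu}-\frac{1}{N_c^2}V_{\bx}\Big].
\eeq
In the same way, two gluons at $\bu$ and $\bz$ give $\mathcal D_{\bx\bu}\mathcal D_{\bu\bz}V_{\bz}$ at leading color, and a quark-antiquark pair gives $\mathcal D_{\bx\bz}V_{\bu}$. Therefore
\beq
HV_{\bx}=\int_{\bz}\Omega_{\bx\bz}[\mathcal D]\,V_{\bz}\,,\qquad H\mathcal D=\beta[\mathcal D]\,,
\eeq
where $\beta$ is the right-hand side of the BK equation.

Second, $H$ obeys the Leibniz rule on products of dipoles and open lines. A gluon exchanged between two different factors reconnects their color lines, which costs $1/N_c^2$ in the cross-section. This also applies to the two lines $V$ and $V^\dagger$ which form an adjoint Wilson line.

It follows that $\e^{tH}$ maps a product into the product of the evolved factors. The operators $\mathcal D(t)=\e^{tH}\mathcal D$ and $V(t)=\e^{tH}V$ then satisfy the closed system
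\beq\label{flow}
\frac{\dd\mathcal D(t)}{\dd t}=\beta[\mathcal D(t)]\,,\qquad\frac{\dd V_{\bx}(t)}{\dd t}=\int_{\bz}\Omega_{\bx\bz}[\mathcal D(t)]\,V_{\bz}(t)\,.
\eeq
The first equation is non-linear but does not involve $V$. The second is linear in $V$.

Inside the average \eqref{fact}, by \texttt{(C)}, each closed trace $\mathcal D(0)$ can be replaced by $S(Y_N)$. The first equation \eqref{flow} then gives $\mathcal D(t)=S(Y_N+t)$. So the closed dipoles follow the ordinary BK solution, even in the vetoed interval. Since $S$ is homogeneous, $\Omega[S]$ is a convolution and is diagonal in $\bk$. Its eigenvalue $\omega_\ep(\bk;y)$ is real, by isotropy. The second equation is solved by
\beq\label{regge}
V(\bk;t)=V(\bk;0)\,\exp\int_{Y_N}^{Y_N+t}\dd y\;\omega_\ep(\bk;y)\,.
\eeq
In other words, an open Wilson line reggeizes in the presence of the dense target.

The one-loop term in $\mathcal M$ is also a product of closed dipoles and open lines. At $t=\ln\Nb$ its dipoles become $S(Y)$, so it multiplies the evolved tree amplitude by the impact factor of Sect.~\ref{sec:one}, evaluated at $Y$.

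It remains to average the open lines of the DA with those of the CCA. For the quark this is one trace of $V(\bk;0)\bar V^\dagger(\bk;0)$, which gives $F(\bk;Y_N)$ by \texttt{(B)}. For the gluon there are two such traces. Translation invariance forces the momentum of each color line to be the same in the DA and in the CCA, and we get $F(\bq;Y_N)F(\bk-\bq;Y_N)$.

We have thus obtained Eqs.~\eqref{Cq} and \eqref{Cg}, with $\omega_\ep$ in place of $\omega$ and with the additional poles $-3\ab/4\ep$ and $-2\bar b\ab/\ep$ from Eqs.~\eqref{vq} and \eqref{vg}. Placing $h_a$ in the exponent changes only terms beyond NLL.

\subsection{The trajectory beyond leading order}
\label{sec:traj}

Through two loops, the graphs for $HV$ contain zero, one or two partons crossing the shockwave besides the line itself. For a line at the origin, and with $\mathcal D$ replaced by $S$, they have the form
\begin{align}\label{HV}
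HV_{\bm0}=c\,V_{\bm0}+\int_{\bu}\rho(\bu)S(\bu)V_{\bu}
+\frac{\ab^2}{8\pi^2}\int_{\bu,\bz}\Big\{&K_g(\bu,\bz)\big[S(\bu)S(\bu-\bz)V_{\bz}-S(\bu)V_{\bu}\big]\nonumber\\
&+\frac{n_f}{N_c}K_f(\bu,\bz)\big[S(\bz)-S(\bu)\big]V_{\bu}\Big\}.
\end{align}
We have subtracted from the two-parton terms their values at $\bz=\bu$ and added these to the one-parton term. The constant $c$ and the function $\rho$ contain loop integrals and need a regulator. What matters is that they do not depend on the target.

The two-parton kernels come from tree-level wavefunctions. We show in Appendix~\ref{app:two} that the double integral converges in four dimensions and that, with $\bw=\bu-\bz$,
\begin{align}
K_g&=\frac1{w^4}\Big\{-2+\Big[u^2+z^2-4w^2+\frac{2w^2\,\bu\cdot\bw}{u^2}\Big]\frac{\ln(u^2/z^2)}{u^2-z^2}\Big\},\label{Kg}\\
K_f&=\frac2{w^4}\Big\{1-\bu\cdot\bz\,\frac{\ln(u^2/z^2)}{u^2-z^2}\Big\}.\label{Kf}
\end{align}
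Define
\begin{align}\label{I}
I[S](\bk)=\frac1{8\pi^2}\int_{\bu,\bz}\Big\{&K_g\big[S(\bu)S(\bu-\bz)\e^{i\bk\cdot\bz}-S(\bu)\e^{i\bk\cdot\bu}\big]
+\frac{n_f}{N_c}K_f\big[S(\bz)-S(\bu)\big]\e^{i\bk\cdot\bu}\Big\}
\end{align}
and $\varphi(\bk)=c+\int_{\bu}\rho(\bu)\e^{i\bk\cdot\bu}$. Since $\int_{\bl}F=1$, the Fourier transform of Eq.~\eqref{HV} is
\beq\label{conv}
\omega_\ep(\bk)=\int_{\bl}F(\bl)\,\varphi(\bk-\bl)+\ab^2I[S](\bk)\,.
\eeq

The only unknown is $\varphi$. Being independent of the target, it can be determined on a dilute one. To first order in the target field the closed dipoles are equal to one, and $V-1$ is the operator of the reggeized gluon. Its eigenvalue is the gluon Regge trajectory \cite{CH,CGV}, which at two loops has no $1/N_c^2$ corrections. In Appendix~\ref{app:two} we find $I[1]=\zeta_3/2$ for $\bk\neq0$. Hence $\varphi$ is the Regge trajectory minus $\ab^2\zeta_3/2$.

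The two-loop trajectory is known \cite{FFK,KK,CGV}. With the $\overline{\rm MS}$ coupling it equals $\mathcal K_\ep+\omega_R(\bk)+\mathcal O(\ep)$, where $\lambda=\ln(\bk^2/\mu^2)$ and
\begin{align}
\mathcal K_\ep&=-\int_0^{\mu^2}\frac{\dd\nu^2}{\nu^2}A(\nu)=\frac{\ab}{2\ep}+\ab^2\Big(\frac{\kappa}{4\ep}-\frac{\bar b}{4\ep^2}\Big),\qquad A=\frac{\ab}{2}\,(1+\kappa\ab)\,,\\
\omega_R(\bk)&=-\frac{\ab}{2}\lambda+\ab^2\Big[\frac{\bar b}{4}\lambda^2-\frac{\kappa}{2}\lambda+\frac{101}{108}-\frac{\zeta_3}{8}-\frac{7n_f}{54N_c}\Big].\label{omR}
\end{align}
Here $A$ is the quark cusp anomalous dimension at large $N_c$. The pole term does not depend on $\bk$, so it passes unchanged through the convolution \eqref{conv}. We conclude that $\omega_\ep=\mathcal K_\ep+\omega+\mathcal O(\ep)$, with
\beq\label{omega}
\boxed{\;\omega(\bk;y)=\int_{\bl}F(\bl;y)\,\omega_R(\bk-\bl)+\ab^2\Big(I[S(y)](\bk)-\frac{\zeta_3}{2}\Big).\;}
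\eeq
The logarithms in Eq.~\eqref{omR} are the expansion of $-\int_{\mu^2}^{\bk^2}A(\nu)\,\dd\nu^2/\nu^2$. They can be replaced by this integral, with a coupling frozen in the infrared, without changing the accuracy. This form is preferable in Eq.~\eqref{Cg}, where $\bq$ is unbounded.

We can now remove the poles. At large $N$ the moments of $f_a$ and $D_a$ have the same anomalous dimensions \cite{Kor}, which at our accuracy are
\beq
\gamma_q=-A\ln\Nb+\tfrac38\ab\,,\qquad\gamma_g=-2A\ln\Nb+\bar b\,\ab\,.
\eeq
Collinear factorization requires $C_a^{\rm bare}=Z_a^2C_a$, with $\ln Z_a=\int_0^{\mu^2}\gamma_a\,\dd\nu^2/\nu^2$. That is,
\beq
\ln Z_q^2=2\mathcal K_\ep\ln\Nb-\frac{3\ab}{4\ep}\,,\qquad\ln Z_g^2=4\mathcal K_\ep\ln\Nb-\frac{2\bar b\,\ab}{\ep}\,.
\eeq
These are exactly the poles found in Sect.~\ref{sec:solve}. They form an overall factor which does not depend on the target. Dividing by it and letting $\ep\to0$ completes the derivation of Eqs.~\eqref{Cq} and \eqref{Cg}.

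\subsection{A formula valid for all $x_p$}
\label{sec:master}

We return to momentum fractions and combine the resummation with the full NLO result for quark production. Define
\beq
\Delta(\bk;y)=\exp\Big\{\ab h_q(\bk;Y)+2\int_y^Y\dd y'\,\omega(\bk;y')\Big\},\qquad
G_2=\partial_yF-2\omega F-\ab\,g(1,\bk)\,.
\eeq
By Eq.~\eqref{BK}, $G_2$ is of order $\ab^2$. It is the two-loop real part of the evolution, and it is known once the NLO BK equation has been solved. Our formula is
\beq\label{master}
\boxed{\;\frac{\dd N_q}{\dd^2\bk\,\dd\eta}=w(0)\,F(\bk;0)\,\Delta(\bk;0)+\int_{\e^{-Y}}^{1}\frac{\dd x}{x}\,w(x)\,\Delta(\bk;y)\Big[\ab\,g(1-x,\bk;y)+G_2(\bk;y)\Big]\;}
\eeq
with $y=Y+\ln x$. The first term describes events without real emission. The second singles out the most energetic \emph{real} gluon, with exact kinematics. All the more energetic gluons are virtual and are summed in $\Delta$.

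To establish its properties, note that $\partial_y(F\Delta)=\Delta\,[\ab g(1,\bk)+G_2]$. Eq.~\eqref{master} is therefore the sum of
\begin{align}
\mathcal N_{\rm sing}&=w(0)\,(F\Delta)(0)+\int_{\e^{-Y}}^1\frac{\dd x}{x}\,w(x)\,\partial_y(F\Delta)\,,\\
\mathcal N_{\rm reg}&=\ab\int_{\e^{-Y}}^1\frac{\dd x}{x}\,w(x)\,\Delta\,\big[g(1-x,\bk;y)-g(1,\bk;y)\big].
\end{align}
An integration by parts, with $w(1)=0$, gives
\beq\label{positive}
\mathcal N_{\rm sing}=\int_0^1\dd x\,\big[-w'(x)\big]\,F(\bk;y_x)\,\Delta(\bk;y_x)\,,\qquad y_x=\max(0,Y+\ln x)\,.
\eeq

\texttt{(i)} \emph{NLO accuracy.} In $\mathcal N_{\rm sing}$ write $w(x)=w(0)+[w(x)-w(0)]$. The first piece is a total derivative and gives $w(0)F(\bk;Y)\e^{\ab h_q}$. In the second piece, and in $\mathcal N_{\rm reg}$, the coefficient of $\dd x/x$ vanishes at $x=0$. There we can set $y=Y$, $\Delta=1$ and $G_2=0$, at the cost of terms of order $\ab^2$ without rapidity logarithms. The sum is Eq.~\eqref{NLO}.

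\texttt{(ii)} \emph{NLL accuracy.} For $w=(1-x)^{N-1}$, the function $-w'$ is a probability density. Under it, $\ln x$ has mean $-\ln\Nb+\mathcal O(1/N)$ and variance $\zeta_2+\mathcal O(1/N)$. Each derivative of $F\Delta$ with respect to $y$ brings a factor $\ab$. Hence Eq.~\eqref{positive} equals $(F\Delta)(Y_N)$ up to relative corrections of order $\ab^2$, and this is Eq.~\eqref{Cq}. The term $\mathcal N_{\rm reg}$ is suppressed by $1/N$, because $g$ is smooth at $\xi=1$.

\texttt{(iii)} \emph{Positivity.} Suppose that $F\ge0$, as it must be for a physical ensemble of Wilson lines, and that $xf_q(x)$ decreases for $x\ge x_p$. Then every factor in Eq.~\eqref{positive} is non-negative, whatever the size of the threshold logarithms. The sign of the power-suppressed term $\mathcal N_{\rm reg}$ is not fixed.

The gluon channel is matched in the same way. One replaces $F\Delta$ in Eq.~\eqref{positive} by the right-hand side of Eq.~\eqref{Cg}, with $Y_N\to y_x$. One then adds the one-loop real term with its $1/(1-\xi)$ pole removed.

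\subsection{Comparison with the single-emission formula}

Consider the IMT formula with its $C_F$ terms restored. At LL the difference between target and projectile rapidities is irrelevant and the first emission is eikonal. Its real part is cut off at $x\sim1/\Nb$, while its virtual part is not. Using Eq.~\eqref{BK},
\beq\label{IMT}
C_q^{\rm IMT}(N,\bk)\simeq F(\bk;Y_N)-\ab\int_{Y_N}^Y\dd y\,L(\bk;y)\,F(\bk;y)\,.
\eeq
The LL part of Eq.~\eqref{Cq} satisfies the same relation, but with $F(\bk;y)$ under the integral replaced by $F(\bk;Y_N)\exp(-\ab\int_{Y_N}^yL)$. The reason is that Eq.~\eqref{IMT} still allows real emissions with $x>1/\Nb$ after a first, virtual, gluon. The difference is
\beq
C_q-C_q^{\rm IMT}=\tfrac12\,\ab^2\ln^2\!\Nb\;L(\bk)\,g(1,\bk)+\mathcal O(\ab^3\ln^3\Nb)\,.
\eeq

The role of saturation becomes explicit after averaging over the direction of $\bl$ in $L$:
\beq
L(\bk;y)=\ln\frac{\bk^2}{\mu^2}+E(\bk;y)\,,\qquad E(\bk;y)=\int_{\ell_\perp>k_\perp}\dd^2\bl\,F(\bl;y)\ln\frac{\bl^2}{\bk^2}\;\ge0\,.
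\eeq
If $F$ grows with $y$, as it does above the saturation scale, the expression \eqref{IMT} is at most $F(\bk;Y_N)[1-\ab\ln(\bk^2/\mu^2)\ln\Nb]$. For $\mu<k_\perp$ it is negative once $\ab\ln(\bk^2/\mu^2)\ln\Nb>1$. The resummed LL result is instead
\beq
C_q(N,\bk)\simeq F(\bk;Y_N)\;\Nb^{-\ab\ln(\bk^2/\mu^2)}\,\exp\Big\{-\ab\int_{Y_N}^Y\dd y\,E(\bk;y)\Big\}.
\eeq
The second factor is the vacuum Regge factor, which cancels in the ratio between two targets. The third is an additional suppression, controlled by the probability for a kick larger than $k_\perp$. It is a power correction for $k_\perp\gg Q_s$. For $k_\perp\ll Q_s$ one has $E\simeq\ln(Q_s^2/\bk^2)$, so the target steepens the spectrum in $1-x_F$ by the rapidity average of $\ab\ln(Q_s^2/\bk^2)$.

\section{Summary and conclusions}
\label{sec:conc}

We have extended the NLO factorization of \cite{IMT} to the neighborhood of the kinematic limit, where the threshold logarithms must be resummed. At large $N_c$ the non-linear problem separates into two parts. Closed dipoles obey the usual BK equation. Open Wilson lines obey a linear equation in the background of these dipoles, and this equation is diagonal in transverse momentum. The outcome is the pair of NLL formulae \eqref{Cq} and \eqref{Cg}, with the two-loop trajectory \eqref{omega}, and the matched expression \eqref{master}. Compared with \cite{LKL}, the evolution is solved rather than absorbed in a choice of scale, and the accuracy is higher by one logarithmic order.

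The derivation uses the standard assumptions of Sect.~\ref{sec:dip} and does not prove them. It is restricted to large $N_c$ and to a homogeneous target. For $k_\perp\gg Q_s$ there are additional logarithms of $k_\perp/Q_s$, notably in $h_g$, which we have not resummed. Positivity has been shown for the threshold-enhanced part of the spectrum only. Finally, we have made no numerical evaluation. Such an evaluation requires only integrals over an existing BK solution, and it involves no Mellin inversion.

\appendix
\section{The two-parton kernels}
\label{app:two}

The NLO BK equation \cite{BC08} for a dipole $(\bx,\bx')$ of size $r$ contains the double integral
\beq
\frac{\ab^2}{8\pi^2}\int_{\bu,\bz}\Big\{\tilde K_g\big[S_{\bx\bu}S_{\bu\bz}S_{\bz\bx'}-S_{\bx\bu}S_{\bu\bx'}\big]+\frac{n_f}{N_c}\tilde K_f\big[S_{\bx\bz}-S_{\bx\bu}\big]S_{\bu\bx'}\Big\}.
\eeq
With $a=(\bx-\bu)^2(\bx'-\bz)^2$ and $b=(\bx-\bz)^2(\bx'-\bu)^2$, the kernels are
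\begin{align}
w^4\tilde K_g&=-2+\Big[\frac{a+b-4r^2w^2}{a-b}+\frac{r^2w^2}{a}\Big(1+\frac{r^2w^2}{a-b}\Big)\Big]\ln\frac ab\,,\\
w^4\tilde K_f&=2-\frac{a+b-r^2w^2}{a-b}\ln\frac ab\,.
\end{align}
Set $\bx=0$ and send $\bx'$ to infinity at fixed $\bu$ and $\bz$. Emission from the antiquark is then suppressed by its field, of order $1/r$, and the last dipole in each term becomes the open line. We have $a/r^2\to u^2$ and $b/r^2\to z^2$. Using $u^2-z^2+w^2=2\bu\cdot\bw$ and $u^2+z^2-w^2=2\bu\cdot\bz$, we obtain Eqs.~\eqref{Kg} and \eqref{Kf}. The kernel $K_g$ agrees with the large-$N_c$ limit of the gluonic self-interaction term in \cite{BC13}.

The integral \eqref{I} converges absolutely under assumption \texttt{(C)}. For $w\to0$ the kernels are $\mathcal O(1/w^2)$ and the brackets are $\mathcal O(w)$. When $u$ and $z$ shrink together, the kernels scale like the inverse of the measure and the brackets vanish linearly. When only one of them goes to zero, the singularity is at most $(\ln u)/u$ or $\ln z$. When only one goes to infinity, the kernels fall at least like $(\ln z)/z^3$ or $(\ln u)/u^3$. When both do, the factors of $S$ cut off the integral. The limit $\ep\to0$ can thus be taken under the integral.

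For $S=1$ the quark term vanishes. We average over the direction of $\bk$, which turns the exponentials into Bessel functions $J_0$ and makes the integral absolutely convergent. The bracket is then antisymmetric under $\bu\leftrightarrow\bz$, so only the antisymmetric part of $K_g$ contributes:
\beq
\tfrac12\big[K_g(\bu,\bz)-K_g(\bz,\bu)\big]=\frac{\bu\cdot\bz}{u^2z^2w^2}\ln\frac{u^2}{z^2}\,.
\eeq
With $t=u^2/z^2$, the angular average of $\bu\cdot\bz/w^2$ is $\min(t,1)/|1-t|$. Let $\phi$ be a function of the squared distance which decays at infinity. Frullani's formula gives $\int[\phi(z^2)-\phi(tz^2)]\,\dd z^2/z^2=\phi(0)\ln t$, and therefore
\beq\label{frullani}
\int_{\bu,\bz}K_g\,\big[\phi(z^2)-\phi(u^2)\big]=\pi^2\phi(0)\int_0^\infty\frac{\dd t}{t}\,\frac{\min(t,1)}{|1-t|}\ln^2t=4\pi^2\zeta_3\,\phi(0)\,.
\eeq
Taking $\phi(z^2)=J_0(k_\perp z)$ yields $I[1]=\zeta_3/2$.

\section{Three checks}
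\label{app:checks}

None of the following is used in the derivation.

\paragraph{The logarithms in the trajectory.} For $\bx'\to\infty$, the kernel of the single integral in the NLO BK equation tends to
\beq
\frac{\ab}{2\pi u^2}\Big[1+\ab\Big(\kappa+\bar b\ln\frac{u^2\mu^2}{c_0^2}\Big)\Big],
\eeq
where $c_0=2\e^{-\gamma_E}$ is the usual factor which converts to the $\overline{\rm MS}$ scale. This should be our function $\rho$. Indeed,
\beq
\int_0^\infty\frac{\dd u^2}{u^2}\Big(\frac{u^2\mu^2}{c_0^2}\Big)^{s}\Big[J_0(k_\perp u)-\theta\Big(\frac{c_0}{\mu}-u\Big)\Big]=-\lambda+\frac s2\lambda^2+\mathcal O(s^2)\,,
\eeq
so its Fourier transform reproduces all the $\lambda$-dependent terms in Eq.~\eqref{omR}.

\paragraph{The constant in the trajectory.} Take a dipole with $r\gg1/Q_s$, and keep the terms of its evolution in which the partons cross the shockwave near an endpoint or not at all. They should add up to the trajectories of two open lines, plus the interaction of these lines before and after the shockwave. The latter is expected to be twice the Collins-Soper kernel. Its two-loop constant \cite{BN} contributes
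\beq
-\ab^2\Big(\frac{101}{54}-\frac{7\zeta_3}{4}-\frac{7n_f}{27N_c}\Big).
\eeq
Besides the two integrals $I$, the constant in $2\omega$ is $\ab^2(101/54-5\zeta_3/4-7n_f/27N_c)$. The sum is $\ab^2\zeta_3/2$.

The NLO BK equation gives the same value. Its double transverse logarithm contributes $+\ab^2\zeta_3$, because
\beq
\int_{\bz}\frac{r^2}{z^2(\bz-\br)^2}\,\ln\frac{z^2}{r^2}\,\ln\frac{(\bz-\br)^2}{r^2}=4\pi\zeta_3\,.
\eeq
Its double integral is not symmetric between the quark and the antiquark. Writing the antiquark end as the mirror image of $I$ leaves $-\ab^2\zeta_3/2$, by Eq.~\eqref{frullani}. The other terms give only logarithms.

\paragraph{The impact factors.} For a dilute target we set $\bl=0$ in Eq.~\eqref{virt}, and $\bq=0$ for the gluon. We remove the pole at $\xi=1$, which belongs to the evolution, and integrate over $\xi$ at finite $\ep$. For $\mu=k_\perp$ the results for the quark and for the gluon are, respectively,
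\beq
\ab\Big[-\frac3{4\ep}-\frac32+2\zeta_2\Big],\qquad
\ab\Big[-\frac1{2\ep^2}-\frac{2\bar b}{\ep}-\frac{67}{18}+\frac94\zeta_2+\frac{5n_f}{9N_c}\Big].
\eeq
At the amplitude level, their finite parts differ by
\beq
\ab\Big(\frac{10}{9}-\frac{\zeta_2}{8}-\frac{5n_f}{18N_c}\Big).
\eeq
This is the large-$N_c$ difference between the known one-loop quark and gluon impact factors of Regge amplitudes \cite{CGV}. The comparison tests the rational constants in Eqs.~\eqref{hq} and \eqref{hg}.

\end{document}
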